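\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ub}{\overline{\mathcal{U}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\Hu}{\overline{H}}
\newcommand{\Hl}{\underline{H}}
\newcommand{\Pu}{\overline{\mathcal{P}}}
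\newcommand{\Pl}{\underline{\mathcal{P}}}
\newcommand{\Vr}{V_{\rm rel}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Stochastic Representations for Nonlocal Bellman Equations\\ in Arbitrary Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem for a degenerate parabolic Hamilton-Jacobi-Bellman integro-partial differential equation in an arbitrary open set. For Lipschitz coefficients, a viscosity solution exists if and only if the value function of the associated exit time problem attains the boundary data continuously. The solution then equals the value function on every reference probability space and satisfies the dynamic programming principle. No boundary regularity and no ellipticity are assumed. We also represent both Perron solutions by control problems, whether or not a solution exists. For the upper one, continuous coefficients suffice. The two Perron solutions agree for linear equations with Lipschitz coefficients, but for Bellman equations they can differ on an open set.
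\end{abstract}

\section{Introduction}

The solution of a linear parabolic Dirichlet problem is the expected payoff of a Markov process stopped when it leaves the domain. This representation gives a meaning to the problem in irregular domains and identifies the points at which the boundary data are attained; see \cite{Dynkin}. For Hamilton-Jacobi-Bellman (HJB) equations, the expectation is replaced by the value function of a control problem \cite{FS,Krylov80,Lions}. Subsolutions and supersolutions can be treated separately by means of optimality principles, as in \cite{Cesaroni,Soravia,Swiech}. Perron solutions of degenerate equations in general domains were studied in \cite{BB} and related there to deterministic minimum time and stochastic maximal escape time problems. More recently, value functions have been identified as extremal semisolutions in situations where uniqueness fails. This is done in \cite{PCP} for terminal value problems with semicontinuous Hamiltonians, and in \cite{CPP} for uniformly elliptic equations with measurable coefficients in domains with a uniform exterior ball condition. These results on HJB equations concern differential operators.

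For integro-partial differential equations (integro-PDEs), the connection with controlled jump processes goes back to \cite{Soner}; see also \cite{Pham}. Dirichlet conditions in the generalized viscosity sense were studied in \cite{BCI} and, for linear equations, in \cite{HSW}. In \cite{BS}, a stationary HJB integro-PDE is solved under the assumptions that the boundary datum is a subsolution and that some Lipschitz feedback makes every boundary point regular. The work closest to ours is that of Gong, Mou and \'Swi\k{e}ch \cite{GMS}. They prove that the viscosity solution of a degenerate parabolic HJB integro-PDE in $[0,T)\times O$ is the value function and satisfies the dynamic programming principle. They assume that $O$ is bounded and prox-regular, that the diffusion is uniformly non-degenerate in the normal directions along $\partial O$, and that the jumps are square integrable. Their formula on a fixed probability space requires that space to carry an additional Brownian motion.

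In this article we remove all of these hypotheses. The domain is any open subset of $[0,T)\times\R^d$, the diffusion may vanish, and stable jumps are allowed. For Lipschitz coefficients we show that a viscosity solution, whenever there is one, equals the value function on every reference probability space and satisfies the dynamic programming principle. We also show that a solution exists if and only if the value function is continuous at the boundary (Theorem \ref{thm:main}). The problem is solvable for all data if and only if the largest expected exit time vanishes at the boundary (Theorem \ref{thm:regular}). This condition follows from the hypotheses of \cite{GMS}. It also holds, for example, in Lipschitz domains when the diffusion is non-degenerate on the boundary (Theorem \ref{thm:geom}).

When there is no solution, one would like the value function to be the generalized solution, that is, the common value of the upper and lower Perron solutions. We determine both of them. The upper one is always the value of the exit time problem with relaxed controls, even for merely continuous coefficients (Theorem \ref{thm:upper}). The lower one is the limit of the values of problems in which the controller may stop near the boundary (Theorem \ref{thm:lower}). For Lipschitz coefficients the two agree if the value function is upper semicontinuous at the boundary (Theorem \ref{thm:usc}), or if the equation is linear (Corollary \ref{cor:linear}). In general they can differ on an open set (Example \ref{ex:resol}). Thus Wiener's resolutivity theorem, recently extended to the $p$-parabolic equation in \cite{AP}, fails for degenerate Bellman equations.

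Our method uses no regularity theory and no barriers. From a supersolution we obtain, by the minimax theorem, a Markov chain along which it is a supermartingale. This is a controlled version of the construction in \cite[Section 4.5]{EK}, in the spirit of the duality method of \cite{FV}. Subsolutions are smoothed by sup-convolution and mollification, as in \cite{Ishii}, with the coefficients shaken as in \cite{Krylov00}. Nearly optimal controls come from a discrete time scheme, whose limit is analyzed as in \cite{BaS}. The exit times need not depend continuously on the initial point or on the control. We handle this by penalizing the time that remains after the process first comes close to the boundary, and by pasting controls along a sequence of shrinking boundary layers.

Section \ref{sec:prelim} describes the control problems and collects the estimates we need. Section \ref{sec:rep} proves the representation formulas, first for the two Perron solutions and then for viscosity solutions. Section \ref{sec:bdry} deals with regular boundary points. Section \ref{sec:ex} gives examples showing that the remaining hypotheses cannot be dropped.

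\section{Preliminaries}\label{sec:prelim}

\subsection{Setup and Assumptions}

Fix $T>0$, and put $E:=[0,\infty)\times\R^d$ and $S:=[0,T]\times\R^d$. Points of $E$ are written $p=(t,x)$ or $q=(s,y)$. Throughout, $Q$ is an arbitrary subset of $[0,T)\times\R^d$ which is open in $E$. We write $\partial Q$ for its boundary in $E$, and set
\[
Q^c:=S\setminus Q,\qquad \dd(p):=\operatorname{dist}(p,E\setminus Q).
\]
Let $\U$ be a nonempty Polish space and $\nu$ a L\'evy measure on $\R^{m_2}\setminus\{0\}$. We are given Borel functions $b(p,u)\in\R^d$, $\sigma(p,u)\in\R^{d\times m_1}$, $\gamma(p,u,z)\in\R^d$ and $\Gamma(p,u)\in\R$, defined for $p\in S$, and a function $\Psi$ on $S$. They are extended to $E$ by replacing $t$ with $t\wedge T$. Matrices carry the Hilbert-Schmidt norm, and $\|\cdot\|$ is the supremum norm.

\begin{assumption}\label{as:cont}
The function $\Psi$ is bounded and continuous. There are a constant $C\ge1$, a modulus of continuity $\varpi$ and a Borel function $\rho\geq0$ with $\int(\rho^2\wedge1)\,d\nu<\infty$ such that, for all $p,q,u,z$,
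\begin{gather*}
|b(p,u)|+|\sigma(p,u)|+|\Gamma(p,u)|\le C,\qquad |\gamma(p,u,z)|\le\rho(z),\\
|b(p,u)-b(q,u)|+|\sigma(p,u)-\sigma(q,u)|+|\Gamma(p,u)-\Gamma(q,u)|\le\varpi(|p-q|),\\
|\gamma(p,u,z)-\gamma(q,u,z)|\le\rho(z)\,\varpi(|p-q|).
\end{gather*}
\end{assumption}

Assumption \ref{as:cont} is always in force. The next one is used only where stated.

\begin{assumption}\label{as:lip}
For all $t,x,y,u,z$,
\begin{gather*}
|b(t,x,u)-b(t,y,u)|+|\sigma(t,x,u)-\sigma(t,y,u)|\le C|x-y|,\\
|\gamma(t,x,u,z)-\gamma(t,y,u,z)|\le\rho(z)|x-y|.
\end{gather*}
\end{assumption}

Let $\D$ be the space of smooth functions on $E$ which are bounded together with all their derivatives. With $a:=\sigma\sigma^T$ and the coefficients evaluated at $(p,u)$, define
\begin{align*}
\A^u\varphi(p):={}&\varphi_t(p)+b\cdot D\varphi(p)+\tfrac12\tr\big(aD^2\varphi(p)\big)\\
&+\int\big(\varphi(t,x+\gamma)-\varphi(p)-\mathbf 1_{\{\rho\le1\}}D\varphi(p)\cdot\gamma\big)\,\nu(dz),
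\end{align*}
where $D$ is the gradient in $x$. We write $\A\varphi$ for the function $(p,u)\mapsto\A^u\varphi(p)$. The Dirichlet problem is
\begin{equation}\label{eq:HJB}
\B W:=\inf_{u\in\U}\big(\A^uW+\Gamma(\cdot,u)\big)=0\ \text{ in }Q,\qquad W=\Psi\ \text{ on }Q^c.
\end{equation}
In \cite{GMS}, $\int\rho^2d\nu<\infty$ and all jumps are compensated. Moving $\int_{\{\rho>1\}}\gamma\,d\nu$ into the drift turns that equation into \eqref{eq:HJB}, with Assumptions \ref{as:cont} and \ref{as:lip} satisfied.

\begin{definition}
A bounded upper semicontinuous function $w$ on $S$ is a subsolution if $\B\varphi(p)\ge0$ whenever $\varphi\in\D$ and $w-\varphi$ attains its maximum over $S$ at $p\in Q$. A bounded lower semicontinuous function $v$ on $S$ is a supersolution if $\B\varphi(p)\le0$ whenever $\varphi\in\D$ and $v-\varphi$ attains its minimum over $S$ at $p\in Q$. A viscosity solution of \eqref{eq:HJB} is a function which is both, and which equals $\Psi$ on $Q^c$.
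\end{definition}

The usual mollification of test functions shows that this agrees with the notion used in \cite{GMS}. Let $\Pl$ be the class of subsolutions with $w\le\Psi$ on $Q^c$, and $\Pu$ the class of supersolutions with $v\ge\Psi$ on $Q^c$. They contain $-\|\Psi\|-C(T-t)$ and $\|\Psi\|+C(T-t)$, respectively. The lower and upper Perron solutions are
\[
\Hl:=\sup_{w\in\Pl}w,\qquad \Hu:=\inf_{v\in\Pu}v .
\]

As in \cite{GMS}, a \emph{reference probability space} $\mu$ on $[t,T]$ is a complete probability space with a filtration $(\mathscr F_s)$ satisfying the usual conditions, an $m_1$-dimensional $\mathscr F_s$-Brownian motion $\mathcal W$, and an $\mathscr F_s$-L\'evy process $\mathcal L$ with triplet $(0,0,\nu)$. Let $N$ be the jump measure of $\mathcal L$, let $\widetilde N$ be its compensated version, and let $\mathcal A_\mu$ be the set of predictable $\U$-valued processes. Under Assumption \ref{as:lip}, for $U\in\mathcal A_\mu$ the equation
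\begin{equation}\label{eq:SDE}
dX=b\,ds+\sigma\,d\mathcal W+\int_{\{\rho\le1\}}\gamma\,\widetilde N(ds,dz)+\int_{\{\rho>1\}}\gamma\,N(ds,dz),\qquad X(t)=x,
\end{equation}
with coefficients evaluated at $(s,X(s-),U(s))$, has a unique strong solution. For a constant control, its law does not depend on $\mu$ and is a Borel function of $(t,x)$, and the strong Markov property holds. These facts are standard; see \cite[Chapter 6]{Applebaum}. Put $Z(s):=(s,X(s))$ and $\tau:=\inf\{s\ge t:Z(s)\notin Q\}\le T$. Writing $\int\Gamma\,ds$ for $\int\Gamma(Z(s),U(s))\,ds$, we set
\[
J_\mu(p;U):=\EE\Big(\int_t^\tau\Gamma\,ds+\Psi(Z(\tau))\Big),\qquad V_\mu(p):=\inf_{U\in\mathcal A_\mu}J_\mu(p;U).
\]

\subsection{Relaxed Controls}

Fix $\chi\in C_b^\infty(\R^{d+1})$ with $\chi(0)=0$ and $\chi(q)\ge|q|^2\wedge1$, and put $\chi_{p,R}:=\chi((\cdot-p)/R)$. Taylor's formula on $\{\rho\le1\}$ and dominated convergence on $\{\rho>1\}$, which has finite measure, give the following properties.
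\begin{itemize}
\item[(P1)] For $\varphi\in\D$, the function $\A^u\varphi$ is uniformly continuous, uniformly in $u$, and $\|\A\varphi\|\le K\|\varphi\|_{C^2}$.
\item[(P2)] If $\varphi_n$ is bounded in $C^2$ and $\varphi_n\to\varphi$ in $C^2_{\rm loc}$, then $\A^u\varphi_n\to\A^u\varphi$ locally uniformly in $p$, uniformly in $u$.
\item[(P3)] If $\varphi\in C_c^\infty(E)$, then $\sup_u|\A^u\varphi(p)|\to0$ as $|p|\to\infty$. Moreover, $\sup_p\|\A\chi_{p,R}\|\to0$ as $R\to\infty$.
\end{itemize}
Here and below, $K$ denotes a constant that may change from line to line.

Choose a countable set $\D_0\subset C_c^\infty(E)$ such that every $\varphi\in\D$ is a limit of elements of $\D_0$ in the sense of (P2). By the Arzel\`a-Ascoli theorem, the map
\[
u\mapsto\big(\Gamma(\cdot,u),(\A^u\varphi)_{\varphi\in\D_0}\big)
\]
has relatively compact range in a countable product of copies of $C(E)$. Let $\Ub$ be the closure of the range. We identify $u$ with its image, and fix a countable set $\U_0\subset\U$ which is dense in $\Ub$. By (P2), $\Gamma$ and $\A\varphi$, for every $\varphi\in\D$, extend continuously to $E\times\Ub$. Properties (P1)--(P3) persist, and the infimum in \eqref{eq:HJB} may be taken over $\U_0$ or over $\Ub$. If $\U$ is compact and the coefficients are continuous in $u$, no new points are added.

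Let $\mathcal M$ be the compact metrizable space of measures on $[0,\infty)\times\Ub$ whose first marginal is Lebesgue measure, with the vague topology. For a c\`adl\`ag path $Z$ in $E$ and $m\in\mathcal M$, put
\[
I_s[f]:=\int_{[0,s]\times\Ub}f(Z_\ell,u)\,m(d\ell,du),
\]
and
\[
\zeta:=\inf\{s\geq0:Z_s\notin Q\},\qquad \zeta_r:=\inf\{s\geq0:\dd(Z_s)<r\}\quad(r>0).
\]

\begin{definition}
Let $h\ge0$. An $h$-control starting at $p$ is an adapted pair $(Z,m)$ as above, on some filtered probability space satisfying the usual conditions, such that $Z_0=p$ and, for every $\varphi\in\D$, the process $\varphi(Z_s)-I_s[\A\varphi]$ differs from a c\`adl\`ag martingale by at most $3h\|\A\varphi\|$. A relaxed control is a $0$-control.
\end{definition}

For $h=0$ this is the formulation of \cite{ENJ}. Let $\RR(p)$ be the set of laws, on the product of the Skorokhod space and $\mathcal M$, of relaxed controls starting at $p$. We will see in Lemma \ref{lem:super} that it is not empty. Define
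\[
J(P):=\EE^P\big(I_\zeta[\Gamma]+\Psi(Z_\zeta)\big),\qquad \Vr(p):=\inf_{P\in\RR(p)}J(P).
\]
By It\^o's formula, a solution of \eqref{eq:SDE} gives the relaxed control $(Z(t+s),ds\,\delta_{U(t+s)})$, continued after time $T$ with independent noise and a constant control. For it, $\zeta=\tau-t$. Hence $\Vr\le V_\mu$, and all statements about relaxed controls apply to \eqref{eq:SDE}.

\subsection{Preliminary Estimates}

\begin{lemma}\label{lem:est}
For every $h$-control starting at $p$, all bounded stopping times $\theta\le\theta'$, and $L,R>0$,
\begin{gather}
\EE\big(|Z_{\theta'}-Z_\theta|^2\wedge1\big)\le K\big(\EE(\theta'-\theta)+h\big),\label{eq:incr}\\
\PP\Big(\sup_{s\le L}|Z_s-p|>R\Big)\le(L+6h)\sup_q\|\A\chi_{q,R}\|.\label{eq:tight}
\end{gather}
If $p_n\to p$ and $h_n\to0$, then the laws of any $h_n$-controls starting at $p_n$ are tight, and their limit points lie in $\RR(p)$.
\end{lemma}

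\begin{proof}
Partition $E$ into small Borel sets $B_i$ and pick $q_i\in B_i$. Apply optional sampling with $\varphi=\chi_{q_i,1}$ on the event $\{Z_\theta\in B_i\}$, sum over $i$, and refine the partition. This gives \eqref{eq:incr}. For \eqref{eq:tight}, use $\varphi=\chi_{p,R}$ and stop when $|Z-p|$ first exceeds $R$. Tightness follows from these bounds by Aldous' criterion \cite[Theorem VI.4.5]{JS}.

Suppose that a sequence of paths $(Z^n,m^n)$ converges to $(Z,m)$. Then $Z^n_s\to Z_s$ at the continuity points of $Z$. Consequently
\begin{equation}\label{eq:Iconv}
I^n[f]\to I[f]\quad\text{locally uniformly in time, for every }f\in C_b(E\times\Ub).
\end{equation}
The martingale identity therefore passes to the limit at times that are not fixed discontinuities of the limit law. It extends to all times by right continuity.
\end{proof}

\begin{lemma}\label{lem:relaxed}
Let $(Z,m)$ be a relaxed control starting at $p=(t,x)\in S$.
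\begin{itemize}
\item[(i)] The time coordinate of $Z_s$ is $t+s$. In particular, $\zeta\le T-t$.
\item[(ii)] If stopping times $\theta_n$ increase to a bounded $\theta$, then $Z_{\theta_n}\to Z_\theta$ a.s. Moreover, $\zeta_r\uparrow\zeta$ a.s.\ as $r\downarrow0$.
\item[(iii)] Given the path up to a fixed time $s$, the conditional law of the path shifted by $s$ lies a.s.\ in $\RR(Z_s)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z^0$ be the time coordinate. The test functions $e^{-t}$ and $e^{-2t}$ show that $e^{s-Z^0_s}$ and its square are martingales, which proves (i). In (ii), $Z_{\theta_n}$ converges a.s.\ because the paths are c\`adl\`ag, and \eqref{eq:incr} identifies the limit. Since $\dd(Z_{\zeta_r})\le r$, it follows that $Z$ is outside $Q$ at the time $\lim_{r\downarrow0}\zeta_r\le\zeta$. For (iii), note that by (P2) the martingale property need only be checked on the countable set $\D_0$. It is therefore inherited by regular conditional laws, as in \cite[Section 6.1]{SV}.
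\end{proof}

By (ii), $\zeta$ is a.s.\ a Borel function of the path, and $\{\zeta>s\}=\{\inf_{\ell\le s}\dd(Z_\ell)>0\}$ a.s. The next lemma is deterministic; compare \cite[Section VI.2]{JS}.

\begin{lemma}\label{lem:path}
Let $Z^n\to Z$ in the Skorokhod topology, and suppose that $\zeta<\infty$. Then, for $0<r<r'$,
\begin{equation}\label{eq:semi}
\zeta_{r'}\le\liminf_n\zeta^n_r\le\limsup_n\zeta^n_r\le\zeta_r .
\end{equation}
For all but countably many $r$, we have $\zeta^n_r\to\zeta_r$ and $Z^n_{\zeta^n_r}\to Z_{\zeta_r}$.
\end{lemma}

\begin{proof}
After time changes which tend uniformly to the identity, we may assume that $Z^n\to Z$ locally uniformly. Then $\zeta_{r'}\le\zeta_r^n$ for large $n$. Also, if $\dd(Z_s)<r$, then $\zeta^n_r\le s$ for large $n$. This proves \eqref{eq:semi}.

Discard the discontinuity points of the monotone function $r\mapsto\zeta_r$, and the values of $\dd(Z_s)$ and $\dd(Z_{s-})$ at the jump times $s$ of $Z$. For the remaining $r$ we have $\zeta^n_r\to\zeta_r=:s$. If $Z$ is continuous at $s$, we are done. Otherwise $\dd(Z_s)<r<\dd(Z_{s-})$. Since $\zeta_{r'}\uparrow s$ as $r'\downarrow r$ and $\dd(Z_{\zeta_{r'}})\le r'$, we must have $\zeta_{r'}=s$ for some $r'>r$. Hence $\zeta_r^n=s$ for large $n$.
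\end{proof}

\section{Representation Formulas and Dynamic Programming Principle}\label{sec:rep}

\subsection{The Upper Perron Solution}

This subsection uses only Assumption \ref{as:cont}. We add to $\Ub$ an isolated point $\dagger$, at which the generator and the running cost vanish.

\begin{lemma}\label{lem:kernel}
Let $G$ be open in $E$, let $f\in C_b(E\times\Ub)$, and let $v$ be bounded and lower semicontinuous on $E$. Suppose that $\min_u(\A^u\varphi(q)+f(q,u))\le0$ whenever $\varphi\in\D$ and $v-\varphi$ attains its minimum over $E$ at $q\in G$. Then for every $h>0$ there is a Borel probability kernel $\pi_p$ from $E$ to
\[
\Sigma:=(E\times\Ub)\cup\big((E\setminus G)\times\{\dagger\}\big)
\]
such that, for all $p\in E$ and $\varphi\in\D$,
\begin{equation}\label{eq:kernel}
\int(\varphi-h\A\varphi)\,d\pi_p=\varphi(p),\qquad\int(v+hf)\,d\pi_p\le v(p).
\end{equation}
\end{lemma}

\begin{proof}
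Let $\widehat\Sigma$ be the one-point compactification of $\Sigma$. For $\varphi\in C_c^\infty(E)$, the function $\varphi-h\A\varphi$ extends continuously by $0$, by (P3). Extend $v+hf$ by the value $\inf v-h\|f\|$, so that it stays lower semicontinuous. For probability measures $\pi$ on $\widehat\Sigma$, put
\[
\Lambda(\pi,\varphi):=\varphi(p)+\int\big((v+hf)-(\varphi-h\A\varphi)\big)\,d\pi .
\]
We claim that $\min_\pi\Lambda(\pi,\varphi)\le\varphi(p)+\inf_E(v-\varphi)\le v(p)$. If the infimum is attained at $q\in G$, take the Dirac mass at $(q,u)$, with $u$ given by the hypothesis. If it is attained at $q\notin G$, take the Dirac mass at $(q,\dagger)$. If it is not attained, then it is at least $\inf v$, and we take the Dirac mass at infinity.

The function $\Lambda$ is affine in each variable and lower semicontinuous in $\pi$, which ranges over a compact convex set. By the minimax theorem \cite{Fan}, there is $\pi$ with $\Lambda(\pi,\varphi)\le v(p)$ for all $\varphi\in C_c^\infty(E)$. These functions form a linear space, so $\pi$ satisfies \eqref{eq:kernel} for all of them.

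The pairs $(p,\pi)$ which satisfy \eqref{eq:kernel} for $\varphi\in\D_0$ form a Borel set with nonempty compact sections. Such a set has a Borel selector $\pi_p$ \cite[Theorem 28.8]{Kechris}. By (P2), the identity $\int_\Sigma(\varphi-h\A\varphi)\,d\pi_p=\varphi(p)$ extends to all $\varphi\in\D$. Taking $\varphi=1$ shows that $\pi_p(\Sigma)=1$.
\end{proof}

\begin{lemma}\label{lem:super}
Let $v$ be a supersolution and $p\in S$. Then there is $P\in\RR(p)$ such that
\[
v(p)\ge\EE^P\big(I_\zeta[\Gamma]+v(Z_\zeta)\big).
\]
\end{lemma}

\begin{proof}
Extend $v$ to $E$ by the constant $\sup_Sv$. Lemma \ref{lem:kernel} applies to $(G,f,v)=(Q,\Gamma,v)$ and to $(G,f,v)=(E,0,0)$. Call the resulting kernels $\pi$ and $\pi^0$. Fix $u_0\in\U$, put $\xi_0=p$, and construct $(\xi_j,u_j)$ recursively. With $j_*:=\min\{j:\xi_j\notin Q\}$, draw $(\xi_{j+1},u_{j+1})$ from $\pi_{\xi_j}$ if $j<j_*$, and from $\pi^0_{\xi_j}$ otherwise. By \eqref{eq:kernel}, the sequences
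\[
\varphi(\xi_j)-h\sum_{i=1}^j\A^{u_i}\varphi(\xi_i),\qquad v(\xi_{j\wedge j_*})+h\sum_{i=1}^{j\wedge j_*}\Gamma(\xi_i,u_i)
\]
are a martingale and a supermartingale, respectively. The action $\dagger$ can occur only at the index $j_*$. Replace it there by $u_0$, and put $Z^h_s:=\xi_{\lfloor s/h\rfloor}$ and $m^h:=ds\,\delta_{u_{\lfloor s/h\rfloor}}$. Comparing the sums with the corresponding integrals, we see that $(Z^h,m^h)$ is an $h$-control and that
\begin{equation}\label{eq:chain}
v(p)\ge\EE\big(I^h_{\theta}[\Gamma]+v(Z^h_{\theta})\big)-3Ch,\qquad\theta=\zeta^h_r\wedge(T+1),\quad r>0 .
\end{equation}

By Lemma \ref{lem:est}, the laws converge to some $P\in\RR(p)$ along a sequence $h\to0$. By Skorokhod's representation theorem, we may assume that the convergence is almost sure. Lemma \ref{lem:path} and Fubini's theorem show that, for a.e.\ $r$, the stopping times and the stopped positions in \eqref{eq:chain} converge a.s. Using \eqref{eq:Iconv}, lower semicontinuity and Fatou's lemma, we obtain
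\[
v(p)\ge\EE^P\big(I_{\zeta_r}[\Gamma]+v(Z_{\zeta_r})\big)\quad\text{for a.e. }r>0 .
\]
Let $r\downarrow0$, and use Lemma \ref{lem:relaxed}(ii) and Fatou's lemma once more.
\end{proof}

\begin{theorem}\label{thm:upper}
Under Assumption \ref{as:cont}, $\Hu=\Vr$ on $S$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:super} gives $\Hu\ge\Vr$. For the converse, suppose first that $\Psi$ is the restriction to $S$ of an element of $\D$. Put $f:=\Gamma+\A\Psi$ and $c:=\|f\|$, so that $J(P)=\Psi(p)+\EE^PI_\zeta[f]$ for $P\in\RR(p)$. Define
\[
G_r:=I_\zeta[f]+c(\zeta-\zeta_r)=I_\zeta[f+c]-c\,\zeta_r,\qquad g_r(p):=\inf_{P\in\RR(p)}\EE^PG_r .
\]
The function $g_r$ is bounded and vanishes on $Q^c$. We will show that $\Psi+g_r\in\Pu$.

Let $p_n\to p$ and $P_n\in\RR(p_n)$. Along a subsequence, $P_n\to P\in\RR(p)$, and we realize this convergence almost surely. By \eqref{eq:semi} and Lemma \ref{lem:relaxed}(ii), $\liminf\zeta^n\ge\zeta$ and $\limsup\zeta_r^n\le\zeta_r$. Since $f+c\ge0$, \eqref{eq:Iconv} gives $\liminf G_r^n\ge G_r$. Hence $g_r$ is lower semicontinuous, and the infimum defining it is attained.

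Suppose that $\Psi+g_r-\varphi$ has minimum $0$ at $p\in Q$, and let $P$ be optimal for $g_r(p)$. Fix $s>0$, and let primes refer to the path shifted by $s$. On $\{\zeta>s\}$ we have $\zeta=s+\zeta'$ and $\zeta_r\le s+\zeta_r'$, so that $G_r\ge I_s[f]+G_r'$. On $\{\zeta\le s\}$ we have $G_r\ge I_\zeta[f]$ and $g_r(Z_\zeta)=0$. By Lemma \ref{lem:relaxed}(iii),
\[
g_r(p)\ge\EE^P\big(I_{s\wedge\zeta}[f]+g_r(Z_{s\wedge\zeta})\big).
\]
Now $g_r\ge\varphi-\Psi$, with equality at $p$. The martingale property therefore gives
\[
0\ge\EE^PI_{s\wedge\zeta}[\Gamma+\A\varphi]\ge\EE^P\int_0^{s\wedge\zeta}\B\varphi(Z_\ell)\,d\ell .
\]
Divide by $s$ and let $s\downarrow0$. Since $\zeta>0$ and $\B\varphi$ is bounded and continuous, we get $\B\varphi(p)\le0$. Thus $\Psi+g_r\in\Pu$.

It follows that $\Hu(p)\le J(P)+c\,\EE^P(\zeta-\zeta_r)$ for all $p\in S$, $P\in\RR(p)$ and $r>0$. Letting $r\downarrow0$ gives $\Hu\le\Vr$.

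For general $\Psi$, fix $p$, $R$ and $\eps\in(0,1)$. Choose $\Psi'\in\D$ with $\Psi\le\Psi'\le\|\Psi\|+1$ and $\Psi'\le\Psi+\eps$ on $\overline B_R(p)$. The upper class for $\Psi'$ is contained in $\Pu$. Therefore
\[
\Hu(p)\le\Vr(p)+\eps+(2\|\Psi\|+1)\sup_{P\in\RR(p)}P(|Z_\zeta-p|>R).
\]
The last term tends to $0$ as $R\to\infty$, by \eqref{eq:tight} and (P3).
\end{proof}

\subsection{The Lower Perron Solution}

Assumption \ref{as:lip} is in force in this subsection.

\begin{lemma}\label{lem:smooth}
Let $w$ be a subsolution and $r>0$. There are $\varphi_n\in\D$, uniformly bounded on $S$, such that $\varphi_n\to w$ pointwise on $S$ and $\B\varphi_n\ge-1/n$ on $\{\dd\ge r\}$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $q_0=(s_0,y_0)\in Q$ and $u\in\U$, and denote by $b_0,\sigma_0,a_0,\gamma_0,\Gamma_0$ the coefficients at $(q_0,u)$. Let $\psi$ be smooth, with $\psi(q_0)=w(q_0)$ and $w\le\psi$ on $S\cap B$, where $B$ is a closed ball centered at $q_0$. Then, with derivatives taken at $q_0$,
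\begin{multline}\label{eq:nonlocal}
\psi_t+b_0\cdot D\psi+\tfrac12\tr(a_0D^2\psi)+\Gamma_0\\
+\int\big(w(s_0,y_0+\gamma_0)-w(q_0)-\mathbf 1_{\{\rho\le1\}}D\psi\cdot\gamma_0\big)\,d\nu\ge0 .
\end{multline}
This is the usual equivalence of definitions \cite{BI}. To see it, take $g_j\in\D$ decreasing to $w$ on $S$, and cutoff functions $\eta_j$ which equal $1$ near $q_0$ and whose supports shrink to $q_0$. By compactness, after passing to a subsequence of the $g_j$, we have $g_j\le\psi+|\cdot-q_0|^2$ on $S\cap B\cap\{\eta_j<1\}$. Test with $\eta_j\psi+(1-\eta_j)g_j$. The resulting integrands are bounded above by $K(\rho^2\wedge1)$, and Fatou's lemma gives \eqref{eq:nonlocal}.

\emph{Step 2.} Let $R,\lambda>1$ and $0<\kappa^2\le\delta\le\eps<1$. Put $k(s):=\eps^{-1}e^{\lambda(T-s)}$ and
\[
\bar w(t,x):=\max_{(s,y)\in S}\Big(w(s,y)-\frac{k(s)}2|x-y|^2-\frac{(t-s)^2}{2\delta}\Big).
\]
For $-\kappa\le t\le T+\kappa$, this function is Lipschitz and semiconvex, and $|\bar w|\le\|w\|+\frac12$. With $c^2:=4\|w\|+1$, every maximizer satisfies $|x-y|\le c\sqrt\eps$ and $|t-s|\le c\sqrt\delta$. We take $\eps$ so small that $(1+2c)\sqrt\eps<r$.

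Fix $u\in\U$ and $p'$ with $\dd(p')\ge r$. Denote by $b',\sigma',\gamma',\Gamma'$ the coefficients at $(p',u)$, and by $\A'$ the operator with these frozen coefficients. Let $p_0=(t_0,x_0)\in B_\kappa(p')$ be a point at which $\bar w$ has a second order expansion. By Alexandrov's theorem, almost every point has this property. Let $q_0=(s_0,y_0)$ be a maximizer for $p_0$. Then $q_0\in Q$. With $k:=k(s_0)$, we have
\[
\mathsf p:=D\bar w(p_0)=k(y_0-x_0),\qquad \bar w_t(p_0)=\frac{s_0-t_0}\delta,\qquad Y:=D^2\bar w(p_0)\ge-kI .
\]
Moreover, for all $(s,y)\in S$ and $x\in\R^d$,
\begin{equation}\label{eq:double}
w(s,y)\le\bar w(t_0,x)+\frac{k(s)}2|x-y|^2+\frac{(t_0-s)^2}{2\delta},
\end{equation}
with equality at $(s_0,y_0,x_0)$.

For $\eta>0$, put $Y_\eta:=Y+\eta I$ and $L:=k(Y_\eta+kI)^{-1}$. Thus $L\beta$ minimizes $\alpha\mapsto\alpha^TY_\eta\alpha+k|\alpha-\beta|^2$. In \eqref{eq:double} take $x=x_0+L(y-y_0)$, and bound $\bar w(t_0,\cdot)$ near $x_0$ by its Taylor polynomial with $Y_\eta$ in place of $Y$. We obtain a function $\psi$ as in Step 1. At $q_0$ it satisfies
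\[
D\psi=\mathsf p,\qquad\psi_t=\bar w_t(p_0)-\frac{\lambda k}2|x_0-y_0|^2,\qquad
\beta^TD^2\psi\,\beta=\min_\alpha\big(\alpha^TY_\eta\alpha+k|\alpha-\beta|^2\big).
\]
Applying the last identity to the columns of $\sigma_0$ and $\sigma'$ gives
\[
\tr(a_0D^2\psi)\le\tr(\sigma'^TY_\eta\sigma')+k|\sigma'-\sigma_0|^2 .
\]
Next, \eqref{eq:double} with $s=s_0$, $y=y_0+\gamma_0$ and $x=x_0+\gamma'$ gives
\[
w(s_0,y_0+\gamma_0)-w(q_0)-\mathsf p\cdot\gamma_0\le\bar w(t_0,x_0+\gamma')-\bar w(p_0)-\mathsf p\cdot\gamma'+\frac k2|\gamma'-\gamma_0|^2 .
\]
We use this inequality on $\{\rho\le R\}$. On $\{\rho>R\}$ we use only the bounds on $w$ and $\bar w$.

Put $\omega:=\varpi((1+c)\sqrt\delta)$ and $\Delta:=|x_0-y_0|+\omega$. Then
\[
|b'-b_0|+|\sigma'-\sigma_0|\le C\Delta,\qquad|\gamma'-\gamma_0|\le\rho\Delta,\qquad|\mathsf p|\le k\Delta .
\]
Insert these estimates in \eqref{eq:nonlocal} and let $\eta\downarrow0$. We find
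\[
\A'\bar w(p_0)+\Gamma'\ge\frac{\lambda k}2|x_0-y_0|^2-K_R\,k\Delta^2-c^2\nu(\rho>R)-\varpi\big((1+2c)\sqrt\eps\big),
\]
where $K_R\ge1$ depends only on $C$, $\rho$, $\nu$ and $R$. With $\lambda:=4K_R$, the right side is at least
\begin{equation}\label{eq:error}
-2K_R\,k(0)\,\omega^2-c^2\nu(\rho>R)-\varpi\big((1+2c)\sqrt\eps\big).
\end{equation}
Choosing first $R$, then $\eps\le1/n$, and then $\delta$, we make \eqref{eq:error} at least $-1/n$.

\emph{Step 3.} Let $\varphi_n$ be the convolution of $\bar w$ with a mollifier supported in $B_\kappa$, cut off for $t>T+1$. We take $\kappa$ so small that $|\varphi_n-\bar w|\le1/n$ on $S$. The first order terms of $\A'$ commute with convolution. So does the integral term, by Tonelli's theorem, since its integrand is bounded below by $-K(\rho^2\wedge1)$. The singular part of the distributional Hessian of $\bar w$ is nonnegative. Hence
\[
\A^u\varphi_n(p')+\Gamma(p',u)=\A'\varphi_n(p')+\Gamma'\ge-1/n .
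\]
Finally, on $S$ the value $\bar w(p)$ lies between $w(p)$ and the supremum of $w$ over $S\cap\overline B_{2c\sqrt\eps}(p)$. Since $w$ is upper semicontinuous, $\varphi_n\to w$ pointwise.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $w$ be a subsolution. For every relaxed control starting in $S$ and all stopping times $\theta\le\theta'\le\zeta$,
\begin{equation}\label{eq:submart}
\EE\big(I_\theta[\Gamma]+w(Z_\theta)\big)\le\EE\big(I_{\theta'}[\Gamma]+w(Z_{\theta'})\big).
\end{equation}
Consequently, for every $\mu$,
\begin{equation}\label{eq:order}
\Hl\le\Vr=\Hu\le V_\mu .
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta_r:=\theta\vee(\theta'\wedge\zeta_r)$. On $[\theta,\theta_r)$ we have $\dd(Z)\ge r$. The martingale property therefore gives \eqref{eq:submart}, up to an error $T/n$, with $\theta_r$ in place of $\theta'$ and with the function $\varphi_n$ of Lemma \ref{lem:smooth} in place of $w$. Let $n\to\infty$, using bounded convergence. Then let $r\downarrow0$, using Lemma \ref{lem:relaxed}(ii) and the upper semicontinuity of $w$. This proves \eqref{eq:submart}. Taking $\theta=0$ and $\theta'=\zeta$ gives $\Hl\le\Vr$, and Theorem \ref{thm:upper} completes the proof.
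\end{proof}

In particular, \eqref{eq:order} contains the comparison principle in $Q$. We now construct controls on a given reference probability space.

\begin{lemma}\label{lem:scheme}
For every $r>0$ there is $w_r\in\Pl$ with the following property. Let $p\in S$, a reference probability space $\mu$, a control $U_0\in\mathcal A_\mu$, a stopping time $\theta_0\le\tau$ and $\eps>0$ be given. Then there are $U\in\mathcal A_\mu$, equal to $U_0$ on $[t,\theta_0]$, and a stopping time $\theta$ such that, for the trajectory controlled by $U$, we have $\theta_0\le\theta\le\tau$, $\dd(Z(\theta))<r$ and
\[
\EE\Big(\int_{\theta_0}^\theta\Gamma\,ds+\Psi(Z(\theta))\Big)\le\EE\,w_r(Z(\theta_0))+\eps .
\]
\end{lemma}

\begin{proof}
Let $\EE^{q,u}$ refer to the solution of \eqref{eq:SDE} which starts at $q=(s,y)$ and uses the constant control $u$. For $h>0$ and $q\in Q$, put $\vartheta:=(s+h)\wedge\tau$ and
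\[
\mathscr T_h\phi(q):=\inf_{u\in\U_0}\EE^{q,u}\Big(\int_s^\vartheta\Gamma\,d\ell+\phi(Z(\vartheta))\Big).
\]
This involves only the values of $\phi$ on $Q^c$ and at time $s+h$. Backward induction therefore defines a Borel function $\phi_h$ on $S$ by
\[
\phi_h=\Psi\ \text{ on }Q^c,\qquad\phi_h=\Psi\wedge\mathscr T_h\phi_h\ \text{ on }\{0<\dd<r\},\qquad\phi_h=\mathscr T_h\phi_h\ \text{ on }\{\dd\ge r\}.
\]
It satisfies $|\phi_h|\le\|\Psi\|+CT$. Define
\[
w_r(p):=\limsup_{h\downarrow0,\ q\to p}\phi_h(q).
\]
This function is bounded and upper semicontinuous. It is at most $\Psi$ on the open set $\{\dd<r\}$, which contains $Q^c$.

To see that $w_r$ is a subsolution, let $w_r-\varphi$ have maximum $0$ at $p\in Q$. Put $\widetilde\varphi:=\varphi+\eta\chi_{p,1}+M\chi_{p,R}$, where $\eta>0$ and $M:=\|\Psi\|+CT+\|\varphi\|+1$. Then $\phi_h-\widetilde\varphi\le-1$ outside $B_R(p)$, and the maximum of $w_r-\widetilde\varphi$ at $p$ is strict. Hence there are $h_n\to0$ and $q_n=(s_n,y_n)\to p$ such that $\phi_{h_n}-\widetilde\varphi$ is within $h_n^2$ of its supremum at $q_n$. Since $\phi_h\le\mathscr T_h\phi_h$ in $Q$, It\^o's formula gives, for $u\in\U_0$,
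\[
-h_n^2\le\EE^{q_n,u}\int_{s_n}^{\vartheta}\big(\A^u\widetilde\varphi+\Gamma(\cdot,u)\big)(Z(\ell))\,d\ell .
\]
By \eqref{eq:incr}, the probability of leaving a given neighborhood of $p$ within time $h_n$ tends to $0$. Dividing by $h_n$, we obtain $\B\widetilde\varphi(p)\ge0$. Letting $\eta\to0$ and $R\to\infty$ gives $\B\varphi(p)\ge0$, by (P1) and (P3). Thus $w_r\in\Pl$.

By Fatou's lemma we can fix $h$ with $\EE\,\phi_h(Z(\theta_0))\le\EE\,w_r(Z(\theta_0))+\eps/2$ and $(T+h)h\le\eps/2$. Put $\vartheta_0:=\theta_0$, and suppose that the control has been defined up to $\vartheta_j$. If $\dd<r$ and $\phi_h=\Psi$ at $Z(\vartheta_j)$, we stop and set $\theta:=\vartheta_j$. Otherwise $Z(\vartheta_j)\in Q$, and $\phi_h=\mathscr T_h\phi_h$ at this point. We then take the first element of $\U_0$, in a fixed enumeration, that attains the infimum within $h^2$, and use it on $(\vartheta_j,\vartheta_{j+1}]$, where $\vartheta_{j+1}:=(\vartheta_j+h)\wedge\tau$. The procedure stops after at most $T/h+1$ steps, and after $\theta$ we use a constant control. The resulting control is predictable. By the strong Markov property,
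\[
\EE\Big(\int_{\theta_0}^\theta\Gamma\,ds+\Psi(Z(\theta))\Big)\le\EE\,\phi_h(Z(\theta_0))+(T+h)h .\qedhere
\]
\end{proof}

We will use the following observation twice. Let $w\in\Pl$, $p\in S$ and $\eps>0$. Then there is $r>0$ such that, for every control starting at $p$ and every stopping time $\theta\le\tau$,
\begin{equation}\label{eq:layer}
\dd(Z(\theta))<r\ \text{ a.s.}\quad\Longrightarrow\quad\EE\,w(Z(\theta))\le\EE\,\Psi(Z(\theta))+\eps .
\end{equation}
Indeed, by \eqref{eq:tight} we may restrict $Z(\theta)$ to a fixed compact set, at a cost of $\eps/2$. On that set, upper semicontinuity gives $w\le\Psi+\eps/2$ wherever $\dd$ is small enough.

\begin{theorem}\label{thm:lower}
Let Assumptions \ref{as:cont} and \ref{as:lip} hold. For every $p=(t,x)\in S$ and every reference probability space $\mu$ on $[t,T]$,
\[
\Hl(p)=\lim_{r\downarrow0}\ \inf_{U,\theta}\ \EE\Big(\int_t^\theta\Gamma\,ds+\Psi(Z(\theta))\Big),
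\]
where the infimum is over $U\in\mathcal A_\mu$ and stopping times $\theta\le\tau$ with $\dd(Z(\theta))<r$ a.s.
\end{theorem}

\begin{proof}
The infimum increases as $r\downarrow0$. By Lemma \ref{lem:scheme} with $\theta_0=t$, it is at most $w_r(p)\le\Hl(p)$. Conversely, if $w\in\Pl$, then \eqref{eq:submart} and \eqref{eq:layer} show that it is at least $w(p)-\eps$ for small $r$.
\end{proof}

\subsection{Viscosity Solutions}

We write $g^*$ and $g_*$ for the upper and lower semicontinuous envelopes of a function $g$ on $S$. Under Assumption \ref{as:lip}, both Perron solutions are bounded, by \eqref{eq:order}.

\begin{lemma}\label{lem:env}
Let Assumption \ref{as:lip} hold. Then $\Hl^*$ is a subsolution and $\Hu_*$ is a supersolution.
\end{lemma}

\begin{proof}
Let $\Hl^*-\varphi$ have maximum $0$ at $p\in Q$. Choose $p_n\to p$ and $w_n\in\Pl$ with $w_n(p_n)\to\Hl^*(p)$. The function $w_n-\varphi-\eta\chi_{p,1}$ is at most $-\eta\chi_{p,1}$, and its value at $p_n$ tends to $0$. For large $n$ it therefore attains its maximum at a point $q_n$, and $q_n\to p$. Hence $\B(\varphi+\eta\chi_{p,1})(q_n)\ge0$. Let $n\to\infty$ and then $\eta\to0$. The second assertion is proved in the same way.
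\end{proof}

\begin{theorem}\label{thm:usc}
Let Assumptions \ref{as:cont} and \ref{as:lip} hold, and suppose that
\begin{equation}\label{eq:onesided}
\limsup_{q\to p}\Hl(q)\le\Psi(p)\quad\text{for every }p\in\partial Q .
\end{equation}
Then $W:=\Hl$ is upper semicontinuous. For every $p=(t,x)\in S$ and every reference probability space $\mu$ on $[t,T]$,
\begin{equation}\label{eq:rep}
W(p)=\Hu(p)=\Vr(p)=V_\mu(p).
\end{equation}
Moreover, if a stopping time $\theta_U$ with values in $[t,T]$ is assigned to each $U\in\mathcal A_\mu$, then
\begin{equation}\label{eq:DPP}
W(p)=\inf_{U\in\mathcal A_\mu}\EE\Big(\int_t^{\theta_U\wedge\tau}\Gamma\,ds+W\big(Z(\theta_U\wedge\tau)\big)\Big).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:order} and \eqref{eq:onesided}, $\Hl^*\le\Psi$ on $Q^c$. Lemma \ref{lem:env} then gives $\Hl^*\in\Pl$, so that $W=\Hl^*\in\Pl$. In view of \eqref{eq:order}, for \eqref{eq:rep} it suffices to prove that $V_\mu(p)\le W(p)$.

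Fix $\eps>0$ and put $\eps_n:=2^{-n}\eps$. Choose $r_n\le1/n$ such that \eqref{eq:layer} holds for $W$, $p$ and $\eps_n$. Start with $\theta_0=t$ and any control $U_0$. Applying Lemma \ref{lem:scheme} repeatedly, we obtain controls $U_n$, equal to $U_{n-1}$ on $[t,\theta_{n-1}]$, and increasing stopping times $\theta_n$. Let $U$ equal $U_n$ on $(\theta_{n-1},\theta_n]$ for each $n$, and let it be constant elsewhere. Then $U\in\mathcal A_\mu$. By pathwise uniqueness, its trajectory $Z$ agrees with that of $U_n$ on $[t,\theta_n]$. Hence $\theta_n\le\tau$ and $\dd(Z(\theta_n))<r_n$. Since $w_{r_n}\le W$, we also have
\begin{gather*}
\EE\Big(\int_{\theta_{n-1}}^{\theta_n}\Gamma\,ds+\Psi(Z(\theta_n))\Big)\le\EE\,W(Z(\theta_{n-1}))+\eps_n,\\
\EE\,W(Z(\theta_n))\le\EE\,\Psi(Z(\theta_n))+\eps_n .
\end{gather*}
Adding these inequalities gives
\begin{equation}\label{eq:sum}
\EE\Big(\int_t^{\theta_n}\Gamma\,ds+\Psi(Z(\theta_n))\Big)\le W(p)+2\eps .
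\end{equation}
Let $\theta:=\lim\theta_n\le\tau$. By Lemma \ref{lem:relaxed}(ii), $Z(\theta_n)\to Z(\theta)$ a.s. Thus $\dd(Z(\theta))=0$, and so $\theta=\tau$. Passing to the limit in \eqref{eq:sum}, we get $J_\mu(p;U)\le W(p)+2\eps$. This proves \eqref{eq:rep}.

Finally, by \eqref{eq:submart}, the expectation in \eqref{eq:DPP} lies between $W(p)$ and $J_\mu(p;U)$ for every $U$. So \eqref{eq:DPP} follows from \eqref{eq:rep}.
\end{proof}

We can now state the main result. In it, $V$ denotes either $\inf_\mu V_\mu$, or the function obtained by choosing one reference probability space for each initial time.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:cont} and \ref{as:lip} hold, and let $Q$ be any relatively open subset of $[0,T)\times\R^d$. Problem \eqref{eq:HJB} has a viscosity solution if and only if
\begin{equation}\label{eq:attain}
\lim_{q\to p}V(q)=\Psi(p)\quad\text{for every }p\in\partial Q .
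\end{equation}
In that case the solution $W$ is unique. It satisfies the representation formula \eqref{eq:rep} and the dynamic programming principle \eqref{eq:DPP} on every reference probability space.
\end{theorem}

\begin{proof}
A solution $W$ belongs to $\Pl\cap\Pu$, so $W=\Hl$ by \eqref{eq:order}. It is therefore unique, and \eqref{eq:onesided} holds. Theorem \ref{thm:usc} gives \eqref{eq:rep} and \eqref{eq:DPP}, and hence \eqref{eq:attain}.

Conversely, suppose that \eqref{eq:attain} holds. Since $\Hl\le V$, we have \eqref{eq:onesided}, and Theorem \ref{thm:usc} gives $V=\Hl=\Hu\in\Pl$. By Lemma \ref{lem:env} and \eqref{eq:attain}, $V_*\in\Pu$. Thus $V=\Hu\le V_*$, and $V$ is a viscosity solution.
\end{proof}

\begin{corollary}\label{cor:linear}
Let $\U$ consist of one point, and let Assumption \ref{as:cont} hold. Then
\[
\Hu(p)=\inf_{P\in\RR(p)}J(P),\qquad\Hl(p)=\sup_{P\in\RR(p)}J(P).
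\]
Hence the comparison principle holds between $\Pl$ and $\Pu$ if and only if, for each $p$, all solutions of the martingale problem starting at $p$ have the same cost. Under Assumption \ref{as:lip}, we have $\Hl=\Hu=V_\mu$ in every open set.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:upper} to $(\Gamma,\Psi)$ and to $(-\Gamma,-\Psi)$. For the last assertion, use \eqref{eq:order} and $V_\mu\le\sup_PJ(P)$.
\end{proof}

That comparison implies uniqueness for the martingale problem was shown, for resolvent equations of very general generators, in \cite{CK}. For the present operators and equations, Corollary \ref{cor:linear} also gives the converse.

\section{Regular Boundary Points}\label{sec:bdry}

Assumptions \ref{as:cont} and \ref{as:lip} hold throughout this section. Put
\[
\ee(t,x):=\sup_{U\in\mathcal A_\mu}\EE(\tau-t).
\]
For the data $\Gamma=-1$ and $\Psi=0$, the best stopping time in Theorem \ref{thm:lower} is $\theta=\tau$, so that $\Hl=V_\mu=-\ee$. By \eqref{eq:order}, $\ee$ does not depend on $\mu$, and
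\begin{equation}\label{eq:exit}
\ee(p)=\sup_{P\in\RR(p)}\EE^P\zeta .
\end{equation}
We call $p_0\in\partial Q$ \emph{regular} if $\ee(p)\to0$ as $p\to p_0$. Boundary points at time $T$ are always regular.

\begin{theorem}\label{thm:regular}
Problem \eqref{eq:HJB} has a viscosity solution for all $\Gamma$ and $\Psi$ as in Assumption \ref{as:cont} if and only if every point of $\partial Q$ is regular. A point $p_0\in\partial Q$ is regular if and only if there is $\beta>0$ such that
\begin{equation}\label{eq:01}
\liminf_{(t,x)\to p_0}\ \inf_{U\in\mathcal A_\mu}\PP(\tau\le t+s)\ge\beta\quad\text{for every }s>0 .
\end{equation}
\end{theorem}

\begin{proof}
If the problem is solvable for $\Gamma=-1$ and $\Psi=0$, then \eqref{eq:attain} says that all boundary points are regular. Conversely, for any data,
\[
|J_\mu(p;U)-\Psi(p_0)|\le C\,\EE(\tau-t)+\EE|\Psi(Z(\tau))-\Psi(p_0)| .
\]
If $p_0$ is regular, then by \eqref{eq:incr} the right side tends to $0$ as $p\to p_0$, uniformly in $U$. Theorem \ref{thm:main} gives the first assertion.

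Regularity implies \eqref{eq:01}, by Markov's inequality. Now assume \eqref{eq:01}, and fix $s>0$. For $p=(t,x)$ close to $p_0$, every $U$ satisfies $\PP(\tau\le t+s/2)\ge\beta/2$. Hence $\EE((\tau-t)\wedge s)\le(1-\beta/4)s$. Applying \eqref{eq:exit} to the open set $Q\cap([0,t+s)\times\R^d)$, we find that
\[
P(\zeta>s)\le1-\beta/4\quad\text{for all }P\in\RR(p).
\]
Let $\delta\in(0,1)$. By Lemma \ref{lem:relaxed}(iii), \eqref{eq:incr} and \eqref{eq:exit}, for $p$ close to $p_0$,
\[
\ee(p)\le s+(1-\beta/4)\sup_{S\cap B_{2\delta}(p_0)}\ee+\frac{KTs}{\delta^2}.
\]
Let $p\to p_0$, then $s\to0$, and then $\delta\to0$. The number $\ell:=\limsup_{p\to p_0}\ee(p)$ satisfies $\ell\le(1-\beta/4)\ell$, and so $\ell=0$.
\end{proof}

The same estimate on $J_\mu$ shows that \eqref{eq:onesided} holds for all data as soon as $\inf_U\EE(\tau-t)\to0$ at the boundary. Thus one control that exits quickly is enough for Theorem \ref{thm:usc}.

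Condition \eqref{eq:01} can be verified one scale at a time. Let $Q=[0,T)\times O$, with $O\subset\R^d$ open, and let $p_0=(t_0,x_0)\in[0,T)\times\partial O$.

\begin{assumption}\label{as:ext}
There are an orthogonal projection $\Pi\neq0$ of $\R^d$, an open ball $B$ in its range, and a sequence $r_k\downarrow0$ with the following property. For each $R>0$ and all large $k$, we have $x_0+r_ky\notin O$ whenever $\Pi y\in B$ and $|y|\le R$.
\end{assumption}

\begin{theorem}\label{thm:geom}
Under Assumption \ref{as:ext}, the point $p_0$ is regular in each of the following cases.
\begin{itemize}
\item[(a)] There is $\lambda>0$ such that $\xi^Ta(p_0,u)\xi\ge\lambda|\xi|^2$ for all $u\in\U$ and all $\xi$ in the range of $\Pi$.
\item[(b)] $\Pi=I$, $\sigma=0$, $\gamma(p,u,z)=z$, and $\nu(dz)=|z|^{-d-\alpha}dz$ with $1<\alpha<2$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $B$ have center $y_0$ and radius $\varrho$, and let $r=r_k$ with $k$ large.

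(a) Let $|p-p_0|\le r^2$, and put $Y(s):=(X(t+r^2s)-x_0)/r$ for $0\le s\le1$. For $\psi\in C_b^2$, It\^o's formula gives
\begin{equation}\label{eq:scale}
\EE\,\psi(1,Y(1))=\psi(0,0)+\EE\int_0^1\Big(\psi_s+\tfrac12\tr\big(a(p_0,U(t+r^2s))D^2\psi\big)\Big)(s,Y(s))\,ds+o(1)
\end{equation}
as $r\to0$, uniformly in $U$ and $p$. Indeed, the drift contributes $O(r)$. Freezing $a$ at $p_0$ costs $o(1)$, by \eqref{eq:incr}. The jumps contribute at most
\[
K\int_{\{\rho\le1\}}(\rho^2\wedge r\rho)\,d\nu+Kr^2\nu(\rho>1)=o(1).
\]
Put $\eta:=\Pi y-sy_0$, $g:=(\varrho^2-|\eta|^2)^+$ and $\psi:=e^{Ms}g^3$. Where $g>0$, the integrand in \eqref{eq:scale} is at least
\[
e^{Ms}g\big(Mg^2-Kg+12\lambda|\eta|^2\big)=e^{Ms}g\big(Mg^2-(K+12\lambda)g+12\lambda\varrho^2\big).
\]
This is nonnegative if $M$ is large. Hence $\PP(\Pi Y(1)\in B)\ge e^{-M}-o(1)$. Taking $\psi(s,y)=\chi(0,y/R)$ gives $\PP(|Y(1)|>R)\le KR^{-2}+o(1)$. Fixing $R$ large, we obtain $\PP(X(t+r^2)\notin O)\ge e^{-M}/2$ for all large $k$. This proves \eqref{eq:01}.

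(b) Let $|p-p_0|\le r^\alpha$. Then
\[
\frac{X(t+r^\alpha)-x_0}r=\frac{\mathcal L(t+r^\alpha)-\mathcal L(t)}r+O(r^{\alpha-1}).
\]
The first term on the right has a symmetric stable law which does not depend on $r$ and has a positive density. So $\PP(X(t+r^\alpha)\notin O)$ is bounded below for large $k$, and \eqref{eq:01} follows.
\end{proof}

\begin{remark}
Suppose that $O$ has an exterior ball at $x_0$, or is $C^1$ near $x_0$, with outer normal $n$. Then Assumption \ref{as:ext} holds with $\Pi$ the projection on $n$, and (a) asks only for non-degeneracy in the direction $n$. The hypotheses of \cite{GMS} enter there through a uniform version of this condition \cite[Assumption 4.1]{GMS}. Hence Theorems \ref{thm:main}, \ref{thm:regular} and \ref{thm:geom} contain both the existence statement and the representation formula of that paper. With $\Pi=I$, Assumption \ref{as:ext} covers exterior cones, and in particular all Lipschitz domains.
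\end{remark}

\section{Counterexamples}\label{sec:ex}

In all three examples $\sigma=0$ and $\Gamma=0$. The first shows that \eqref{eq:onesided} cannot be omitted from Theorem \ref{thm:usc}, and that linearity is essential for the equality $\Hl=\Hu$ in Corollary \ref{cor:linear}.

\begin{example}[The Perron solutions can differ on an open set]\label{ex:resol}
Let $d=2$, $T=4$, $\U=[-1,1]$, and $Q=[0,4)\times O$ with $O=B_{20}(0)\setminus\{(1,1),(2,2)\}$. Let $\eta$ be smooth, compactly supported in $\{x_1<0\}$, and equal to $1$ on $B_7((-8,0))$. Take
\begin{gather*}
\A^u\varphi=\varphi_t+\varphi_{x_1}+u\varphi_{x_2}+\varphi(t,x-\eta(x)x)-\varphi(t,x),\\
\Psi(t,x)=1\wedge\big(|x-(2,2)|+(t-3)^+\big).
\end{gather*}
Assumptions \ref{as:cont} and \ref{as:lip} hold, with $\nu$ a unit mass and $\rho$ a large constant.

Start from $p\in[0,1)\times B_1((-8,0))$. The control enters linearly. So, under any relaxed control, the state moves between jumps with velocity $(1,u_s)$, where $|u_s|\le1$. It stays in $B_7((-8,0))$ until it jumps to the origin, which happens at rate $1$, and it does not jump again. From the origin, the point $(2,2)$ can be reached only along the diagonal, which meets $(1,1)$ first. Thus the process leaves $Q$ either at $(1,1)$ or at time $4$, and $\Psi=1$ in both cases. By Theorem \ref{thm:upper}, $\Hu(p)=1$.

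Now use a constant control $u<1$ with $2(1-u)<r$. The trajectory misses both removed points. If the jump occurs before time $1$, stop two units of time after it, at the point $(2,2u)$. Otherwise stop at time $4$. Theorem \ref{thm:lower} gives
\[
\Hl(p)\le e^{-(1-t)}<1=\Hu(p).
\]
\end{example}

\begin{example}[Relaxed controls are needed in Theorem \ref{thm:upper}]
Let $d=3$, $T=2$, $\gamma=0$, $\U=\{-1,1\}$ and $b=(1,u,x_2^2\wedge1)$. With $e=(1,0,0)$, put $Q=[0,2)\times(B_{10}(0)\setminus\{e\})$ and $\Psi=1\wedge|x-e|$. Start at the origin at time $0$. The relaxed control which gives equal weights to $\pm1$ reaches $e$, so $\Hu=\Vr=0$ at this point. For $U\in\mathcal A_\mu$, the coordinate $X_2$ does not vanish identically on $[0,1]$. Hence $X_3(1)>0$, the point $e$ is missed, and $V_\mu=1$.
\end{example}

\begin{example}[Assumption \ref{as:lip} is needed in Theorem \ref{thm:main}]
This is the classical example of non-uniqueness for the transport equation. Let $d=1$, $Q=[0,T)\times\R$, $\gamma=0$, $b=\sqrt{|x|}\wedge1$ and $\Psi=\arctan x$, with no control. Put $\Phi(x):=\int_0^xdy/b(y)$ and
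\[
W(t,x):=\arctan\Phi^{-1}\big(\Phi(x)+T-t\big).
\]
Then $W$ is a classical solution for $x\ne0$. At $x=0$ and $t<T$ it is increasing in $x$ with a vertical tangent, so no test function touches it there. Thus $W$ is a viscosity solution. The constant path at $0$ solves the martingale problem, and therefore $\Vr(t,0)\le0<W(t,0)$.
\end{example}

Example \ref{ex:resol} relies on the degeneracy of the equation. We have not determined whether uniform parabolicity forces $\Hl=\Hu$ in every open set.

\end{document}
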